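\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{A universal coarsening rate for the Cahn-Hilliard equation with small noise and for its Implicit-Explicit discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Energy stability says that the free energy of a phase field model does not increase. It does not say that the mixture separates. We prove that it does separate, at a rate independent of the size of the system, once a very small noise is present. Consider the Cahn-Hilliard equation with the quartic potential in dimension $d\le3$, on a torus whose side is $L$ interface widths, driven by a conservative, spatially regularized noise of amplitude $\delta$. For $|\log\delta|^A\le t\le\min\{L,\delta^{-1}\}$, with $A$ an absolute constant, we show that the expected interfacial area per unit volume, averaged up to time $t$, is at most $C/\log t$. This holds for all initial data of bounded energy density. For well mixed data of mean zero, the whole expected energy density at time $t$ is at most $C/\log t$. The rate is optimal in each of these dimensions. The same bounds hold for the standard implicit-explicit time discretization without stabilization, with a time step proportional to the square of the interface width, when the potential is continued quadratically outside $[-2,2]$.
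\end{abstract}

\section{Introduction}

When a binary mixture is cooled suddenly it breaks up into two phases, and the resulting pattern grows coarser. The classical model for this process is the Cahn-Hilliard (CH) equation \cite{CH58},
\begin{equation}\label{CH}
\partial_tu=\Delta(-\nu\Delta u+f(u)),\qquad f=F',\quad F(u)=\tfrac14(u^2-1)^2,
\end{equation}
which we pose on the unit torus in dimension $d\le3$. The interfaces have width of order $\sqrt\nu$, and the regime of interest is $\nu\ll1$. Measuring length in units of $\sqrt\nu$ and time in units of $\nu$ turns \eqref{CH} into the same equation with $\nu=1$ on
\[
\Omega=\mathbb R^d/L\mathbb Z^d,\qquad L=\nu^{-1/2}.
\]
We use these units from now on. With $\av{h}=L^{-d}\int_\Omega h\,dx$, the energy and the chemical potential are
\[
\cE(u)=\av{\tfrac12|\nabla u|^2+F(u)},\qquad \mu=-\Delta u+f(u),
\]
and solutions satisfy $\frac d{dt}\cE(u)=-\av{|\nabla\mu|^2}$. The homogeneous state $u=0$ has energy $\frac14$. A mixture separated into domains of size $\Lambda\gg1$ has energy of order $\Lambda^{-1}$. To prove that separation and coarsening take place is therefore to prove that $\cE$ becomes small after a time which does not depend on $L$.

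The earlier work related to this question falls into three groups.

The first concerns energy stability of numerical schemes. The implicit-explicit (IMEX) method of Chen and Shen \cite{CS98} was analyzed for a truncated potential by Shen and Yang \cite{SY10}. Stabilized versions with the quartic potential were treated in \cite{LQT16,Li21}. Li and Tang \cite{LT20} proved $\cE(u^{n+1})\le\cE(u^n)$ for the unmodified scheme under a time step constraint, with large scale and long time simulation as their motivation. Dissipation laws are now also known for Runge-Kutta and multistep methods of higher order \cite{FTY24,QWWX26}. Such laws do not show that the energy ever becomes small.

The second group limits the speed of coarsening. Kohn and Otto \cite{KO02} showed, uniformly in $L$ and in a time averaged sense, that the energy cannot decay faster than $t^{-1/3}$. In one dimension Langer \cite{L71} predicted logarithmic growth of the domains, and the exponentially slow motion behind this prediction is well understood \cite{ABF91,BH92,ScW18}. No bound in the opposite direction can hold for every solution of \eqref{CH}, because unstable equilibria do not move. Any such bound has to use some randomness.

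The third group describes the onset of spinodal decomposition, for random data \cite{MW00,SW00} or with noise \cite{BMW01}. These results follow the solution while it remains close to the linearized flow, before it reaches the wells of $F$.

To our knowledge, it has not been proved in any of these settings that the energy becomes small in a time independent of $L$. We prove this, with the optimal universal rate, for the equation with a small random flux of the type introduced by Cook \cite{C70}:
\begin{equation}\label{CHC}
du=\Delta\mu\,dt+\delta\,\dv(K\,dW),\qquad K=(1-\Delta)^{-2},\qquad u(0)=u_0.
\end{equation}
Here $W$ is a cylindrical Wiener process on $L^2(\Omega;\mathbb R^d)$. The noise conserves mass and is correlated on the scale of the interface width. Throughout, $0<\delta\le e^{-2}$, and $u_0$ is an $H^1$-valued random variable independent of $W$, possibly deterministic.

\begin{thm}[Universal coarsening rate]\label{thm1}
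There is an absolute constant $A$ with the following property. Let $d\le3$, $\E\cE(u_0)\le M$, and
\begin{equation}\label{window}
|\log\delta|^A\le t\le\min\{L,\delta^{-1}\}.
\end{equation}
Then the solution of \eqref{CHC} satisfies
\begin{equation}\label{main1}
\frac1t\int_0^t\E\big\langle|\nabla u|+|\nabla u|^2+1_{\{|u|\le1/2\}}\big\rangle\,ds\le\frac C{\log t}.
\end{equation}
Moreover, if $g(x)$ denotes the average of $u_0$ over the ball of radius $t^{1/8}$ about $x$, then
\begin{equation}\label{main2}
\E\cE(u(t))\le\frac C{\log t}+C\,\E\av{g^2+g^4}.
\end{equation}
The constant $C$ depends only on $M$. In particular it is independent of $L$ and $\delta$.
\end{thm}

\begin{rem*}
By the coarea formula, $\av{|\nabla u|}$ measures interfacial area per unit volume. The last term of \eqref{main2} vanishes for the quench $u_0=0$. It is $O(t^{-d/8})$ for centered random data with finite range of dependence and bounded fourth moments. In both cases $\E\cE(u(t))\le C/\log t$. Some such term is needed, since mass is conserved. By Lemma \ref{energy}, the bound \eqref{main2} persists from time $t$ up to time $\delta^{-1}$.
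\end{rem*}

\begin{rem*}
The noise may be as small as $\exp(-t^{1/A})$. A waiting time cannot be avoided: for $u_0=0$ the $H^{-1}$ estimate gives $\E\av{u(t)^2}\le C\delta e^{t/4}$ for $t\le\delta^{-1}$, so the energy stays near $\frac14$ for a time of order $|\log\delta|$. Our proof gives $A=6000$, and we have not tried to reduce this value.
\end{rem*}

\begin{thm}[Optimality]\label{thm2}
Let $d\le3$. There is $c>0$ such that for every large $t$ one can find $L\in[t,2t]$ and a deterministic $u_0$, with $\cE(u_0)\le\frac12$ and $\|g\|_\infty\le t^{-1/9}$, such that for all $0<\delta\le t^{-10}$
\[
\E\cE(u(s))\ge\tfrac18\,\E\av{1_{\{|u(s)|\le1/2\}}}\ge\frac c{\log t},\qquad 0\le s\le t.
\]
\end{thm}

Our last result concerns the IMEX discretization of \eqref{CHC} in time,
\begin{equation}\label{imex}
u^{n+1}-u^n=\tau\Delta\big(-\Delta u^{n+1}+f(u^n)\big)+\delta\dv K\big(W((n+1)\tau)-W(n\tau)\big),\qquad u^0=u_0.
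\end{equation}
For the scheme we truncate the potential as in \cite{SY10}, unlike \cite{LT20}:
\begin{equation}\label{trunc}
F(u)=\tfrac14(u^2-1)^2\ \text{ for }|u|\le2,\qquad f(u)=F'(u)=11u-16\sgn u\ \text{ for }|u|\ge2.
\end{equation}

\begin{thm}[Coarsening for the IMEX scheme]\label{thm3}
Let $F$ be given by \eqref{trunc} and fix $0<\tau\le\frac1{144}$. Then Theorem \ref{thm1} holds for $u(s)=u^{\lceil s/\tau\rceil}$, with $C$ depending only on $M$ and $\tau$.
\end{thm}

In the variables of \eqref{CH} the time step is $\tau\nu$. So the number of steps needed to reach a given energy level does not grow as $\nu\to0$, apart from its logarithmic dependence on the noise.

The proofs have three steps.

\medskip
Step 1. Almost stable states have few interfaces. If a state is close to equilibrium and almost stable on most balls of radius $\ell$, then $\av{|\nabla u|}\lesssim1/\log\ell$. We test the second variation with $|\partial_ju|+\ell^{-1}$ and deduce an $H^1$ bound for $\sgn(\partial_ju)\log(1+\ell|\partial_ju|)$. Testing stability with the modulus of a derivative goes back to Sternberg and Zumbrun \cite{SZ98}, and the logarithm is Moser's device \cite{M61}. Compare also the qualitative results of Villegas \cite{V21} on entire stable solutions.

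\medskip
Step 2. Unstable regions do not stay at rest. We couple two solutions whose noises differ along an unstable direction, and show that they cannot both remain nearly stationary on a large ball. Such a coupling was used for gradient descent in finite dimensions by Jin, Ge, Netrapalli, Kakade and Jordan \cite{J17}. The difficulty here is that the equation conserves mass and that nothing is known outside the ball. We work with the flux, and with a time dependent weight which acts as a confining potential. The energy law forces most balls to be nearly stationary most of the time, a familiar feature of extended gradient systems \cite{GS15}. Hence most balls are almost stable.

\medskip
Step 3. The bulk energy follows the interfaces. A balance of chemical potential and pressure shows that coexisting phases must be close to $\pm1$. As in \cite{KO02}, the transport of mass is controlled by the dissipation.

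\medskip
Section 2 fixes notation and contains the basic estimates. Section 3 proves the inequalities of Steps 1 and 3, which involve a single time. Sections 4, 5 and 6 prove Theorems \ref{thm1}, \ref{thm3} and \ref{thm2}, in that order. Section 7 lists what remains open.

\section{Notation and preliminaries}

We write $X\lesssim Y$ or $X=O(Y)$ for $|X|\le CY$, and $c$ for small positive constants. Constants never depend on $L$, $\delta$, $t$ or $\ell$. They depend on $M$ only in estimates for solutions started from $u_0$, and in Section 5 they may depend on $\tau$. The norms $\|\cdot\|_2$, $\|\cdot\|_{H^k}$ and the inner product $(\cdot,\cdot)$ are taken over $\Omega$ and are not normalized. Functions on $\Omega$ are regarded as periodic on $\mathbb R^d$, and $L\ge1$. We denote by $\cP=\nabla\Delta^{-1}\dv$ the projection onto gradients, and we set $\vartheta(z)=\sgn(z)(|z|-1)_+$.

Except in Lemmas \ref{energy} and \ref{sup}, the potential in Sections 2 and 3 may be either the quartic one or \eqref{trunc}. Both are convex on $[1,\infty)$ and on $(-\infty,-1]$, and satisfy
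\[
f'\ge2-3\cdot1_{[-1,1]},\qquad u^2+|f'(u)|\lesssim1+F(u),\qquad |f|\lesssim F^{1/2}+F^{3/4}.
\]
A \emph{state} is a triple $(u,\mu,r)\in H^2\times H^1\times L^2$ with
\begin{equation}\label{state}
-\Delta u+f(u)=\mu+r.
\end{equation}
The residual $r$ is zero for \eqref{CHC} and is needed only for the scheme. For a state we put
\[
D=\av{|\nabla\mu|^2+r^2},\qquad \cI(u)=\big\langle|\nabla u|+|\nabla u|^2+|\nabla^2u|^2+1_{\{|u|\le1/2\}}\big\rangle.
\]

The process $\dv KW$ is a Wiener process in $H^1$. We use the standard theory for such noise, see \cite{EM91,DD96}. Equation \eqref{CHC} has a unique solution with paths in $C([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^3)$. It is a measurable function of $(u_0,W)$, it is Markov, and It\^o's formula applies to $\cE(u)$.

\begin{lem}[Energy estimate]\label{energy}
For $0\le s\le t\le2/\delta$, the solution of \eqref{CHC} satisfies
\begin{equation}\label{en}
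\E\cE(u(t))+\int_0^t\E D\,ds'\lesssim1,\qquad \E\cE(u(t))\le\E\cE(u(s))+C\delta.
\end{equation}
The bound on $\E\cE(u(t))$ also holds with $t$ replaced by a stopping time not exceeding $2/\delta$. Moreover $\E\av{|KW(s)|^2}\lesssim s$.
\end{lem}

\begin{proof}
By It\^o's formula, $\cE(u)$ has drift $-D+\frac12\delta^2(c_1+c_0\av{f'(u)})$, where
\[
c_j=L^{-d}\sum_{\xi\in(2\pi/L)\mathbb Z^d}|\xi|^{2+2j}(1+|\xi|^2)^{-4}\lesssim1.
\]
Since $\av{f'(u)}\lesssim1+\cE(u)$ and $\delta^2t\le2\delta$, localization and Gronwall's inequality give the bounds on $\cE$ and $D$. The last claim follows from $L^{-d}\sum_\xi(1+|\xi|^2)^{-4}\lesssim1$.
\end{proof}

\begin{lem}\label{H2}
Every state satisfies $\av{|\nabla u|^2+|\nabla^2u|^2}\lesssim\av{|\nabla u|}+D$.
\end{lem}

\begin{proof}
Testing \eqref{state} with $-\Delta u$ gives
\[
\tfrac12\av{|\Delta u|^2}+\av{|\nabla u|^2}\le3\av{1_{\{|u|\le1\}}|\nabla u|^2}+D.
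\]
Let $v=\partial_ju$ and $\hat u=\max\{-1,\min\{u,1\}\}$. Since $v^2\le|v|+v\vartheta(v)$,
\[
\av{1_{\{|u|\le1\}}v^2}\le\av{|v|}+\av{\vartheta(v)\partial_j\hat u}=\av{|v|}-\av{\hat u\,1_{\{|v|>1\}}\partial_jv}\le\av{|v|}+\av{|v|}^{1/2}\av{|\nabla v|^2}^{1/2}.
\]
Now use $\av{|\nabla^2u|^2}=\av{|\Delta u|^2}$ and Young's inequality.
\end{proof}

\begin{lem}\label{sup}
For the quartic potential, a state with $r=0$, and $R\ge1$,
\[
L^{-d}\int_\Omega\|u\|_{L^\infty(B_R(x))}\,dx\lesssim1+\cE(u)+R^3\sqrt D.
\]
\end{lem}

\begin{proof}
Let $h=(1-\Delta)^{-1}|\mu|\ge0$. We have $(1-\Delta)u=\mu+2u-u^3$, and $2u-u^3\le2$ for $u\ge0$. The maximum principle, applied to $\pm u$, gives $|u|\le2+h$. By Lemma \ref{H2}, $\av h=\av{|\mu|}\lesssim1+\cE(u)+\sqrt D$. Also $\av{|\nabla h|^2+|\nabla^2h|^2}\lesssim D$. By the Poincar\'e and Sobolev inequalities,
\[
\sup_{B_R(x)}h\le h(x)+CR\|\nabla h\|_{H^1(B_R(x))}.
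\]
Average over $x$ and use $1+d/2\le3$.
\end{proof}

The second variation of the energy is
\[
Q_u(w)=\int_\Omega\big(|\nabla w|^2+f'(u)w^2\big)\,dx.
\]
Fix $\ell\ge2$ with $8\ell^2\le L$. We call a point $x$ \emph{unstable} for $u$ if
\begin{equation}\label{unst}
Q_u(w)<-\ell^{-2}\|w\|_2^2
\end{equation}
for some $w\in H^1_0(B_\ell(x))$. We call $x$ \emph{strongly unstable} if \eqref{unst} holds for some $w\in H_0^1(B_{2\ell^2}(x))$ with $\int w=0$. Both conditions are open in $(u,x)\in H^1\times\Omega$. Let $\pi(u)$ and $\pi_*(u)$ be the volume fractions of unstable and of strongly unstable points.

\begin{lem}\label{pair}
We have $\pi(u)\le\pi_*(u)+C/\ell$.
\end{lem}

\begin{proof}
Suppose that $x,x'$ are unstable and $2\ell\le|x-x'|\le\ell^2$. Their test functions live on disjoint balls, so every nontrivial linear combination satisfies \eqref{unst}. One such combination has mean zero, so $x$ is strongly unstable. Hence the points which are unstable but not strongly unstable meet each ball of radius $\ell^2/2$ in a set of diameter at most $2\ell$. Their volume fraction is $O(\ell^{-d})$.
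\end{proof}

\section{Proof for a single time: interfacial and bulk estimates}

\begin{prop}[Interfacial estimate]\label{interface}
Every state satisfies
\[
\cI(u)\lesssim\frac{1+\cE(u)}{\log\ell}+\ell^4D+\sqrt{\pi(u)(1+\cE(u))}.
\]
\end{prop}

\begin{proof}
Fix a smooth function $0\le\chi_0\le1$, supported in $B_1$ and equal to $1$ on $B_{1/2}$. Let $x$ be a point which is not unstable. Put $\chi=\chi_0((\cdot-x)/\ell)$ and $\av h_x=\ell^{-d}\int_{B_\ell(x)}h$, and let
\[
m=1+\av{F(u)+|\nabla u|^2+|\nabla^2u|^2}_x,\qquad \sigma^2=\av{|\nabla\mu|^2+r^2}_x.
\]
The derivative $v=\partial_ju$ satisfies
\begin{equation}\label{lin}
\int\big(\nabla v\cdot\nabla\phi+f'(u)v\phi\big)=\int\big(\phi\,\partial_j\mu-r\,\partial_j\phi\big),\qquad\phi\in H^1.
\end{equation}

Step 1. We bound $I=-\av{\chi^2f'(u)|v|}_x$ from above. Taking $\phi=\chi^2v$ in \eqref{lin} gives
\[
\ell^{-d}Q_u(\chi|v|)=\ell^{-d}Q_u(\chi v)\le Cm\ell^{-2}+C\sqrt m\,\sigma.
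\]
For the associated bilinear form, an integration by parts gives
\[
\ell^{-d}Q_u(\chi|v|,\chi)=-I-\av{\chi|v|\Delta\chi}_x=-I+O(m\ell^{-2}).
\]
Also $\ell^{-d}Q_u(\chi)\le Cm$. Since \eqref{unst} fails for $w=\chi(|v|+\ell^{-1})$, we obtain
\[
-Cm\ell^{-2}\le Cm\ell^{-2}+C\sqrt m\,\sigma-2I/\ell.
\]
Therefore
\begin{equation}\label{Ibound}
I\le C(m/\ell+\ell^3\sigma^2).
\end{equation}

Step 2. Define
\[
G=\sgn(v)\log(1+\ell|v|),\qquad b(v)=\frac v{|v|+\ell^{-1}}.
\]
Then $|b|\le1$, and
\[
b'(v)|\nabla v|^2=\ell^{-1}|\nabla G|^2,\qquad |\nabla b(v)|\le|\nabla G|,\qquad \big|vb(v)-|v|\big|\le\ell^{-1}.
\]
Take $\phi=\chi^2b(v)$ in \eqref{lin}. The term containing $\nabla(\chi^2)$ on the left is
\[
\av{b(v)\nabla v\cdot\nabla(\chi^2)}_x=-\Big\langle\Delta(\chi^2)\int_0^vb\Big\rangle_x=O(m\ell^{-2}).
\]
With $X=\av{\chi^2|\nabla G|^2}_x$ we therefore get
\[
X/\ell\le I+Cm/\ell+C\sigma+\sigma\sqrt X.
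\]
By \eqref{Ibound}, $X\lesssim m+\ell^4\sigma^2$.

Step 3. Since $v=\partial_ju$ and $|G|\le\ell|v|$,
\[
\av{\chi^2|v|\log(1+\ell|v|)}_x=-\av{\chi^2u\,\partial_jG}_x-\av{uG\,\partial_j(\chi^2)}_x\lesssim\sqrt{mX}+m.
\]
The logarithm is at least $\frac12\log\ell$ where $|v|\ge\ell^{-1/2}$. Summing over $j$,
\begin{equation}\label{locBV}
\av{\chi^2|\nabla u|}_x\lesssim\frac{m+\ell^4\sigma^2}{\log\ell}.
\end{equation}
Next let $0\le\zeta\le1$ be Lipschitz, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-0.55,0.55]$. We have $f'\le0$ on the support of $\zeta$, and $f'\le-\frac14$ on $[-\frac12,\frac12]$. Since \eqref{unst} fails for $w=\chi\zeta(u)$,
\begin{equation}\label{locsp}
\av{\chi^21_{\{|u|\le1/2\}}}_x\lesssim\av{|\nabla u|^2}_x+\ell^{-2}.
\end{equation}

Step 4. Average over $x\in\Omega$. The average of $\av{\chi^2h}_x$ is a fixed positive multiple of $\av h$. By Lemma \ref{H2}, the average of $m$ is $O(1+\cE(u)+D)$. The unstable points contribute $O(\sqrt{\pi(u)\cE(u)})$ to the left side of \eqref{locBV}, by the Cauchy-Schwarz inequality, and $O(\pi(u))$ to that of \eqref{locsp}. Thus \eqref{locBV} gives the claimed bound for $\av{|\nabla u|}$. Lemma \ref{H2} and \eqref{locsp} then give it for the rest of $\cI(u)$.
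\end{proof}

For the bulk energy we use the truncated square $[h]=\av{\min\{h^2,1\}}$, which satisfies $[h_1+h_2]\le2[h_1]+2[h_2]$. The operators $\partial_i\partial_j\Delta^{-1}$ are bounded on $L^2(\Omega)$ and of weak type $(1,1)$ \cite{CZ54}, with constants independent of $L$ by scaling. Integrating the distribution function gives
\begin{equation}\label{CZ}
[\partial_i\partial_j\Delta^{-1}h]\lesssim\min\{\av{|h|},\av{h^2}\}.
\end{equation}

\begin{prop}[Bulk estimate]\label{bulk}
Let $(u,\mu,r)$ be a state, let $u=\dv Z+g$ with $Z\in L^2$ and $g\in L^4$, and let $\rho\ge1$. Then
\[
\cE(u)\lesssim\cR:=\cI(u)+\rho^2D+\rho^{-2}\av{|Z|^2}+\av{g^2+g^4}.
\]
\end{prop}

\begin{proof}
Put $k=\Delta u+r$, so that $f(u)=\mu+k$ and $\av{k^2}\lesssim\cR$. Put $S=\av{F(u)1_{\{|u|>2\}}}$.

Step 1. Large values. If $|u|\le\frac54$, then $|f(u)|\le\frac34$, so $|\vartheta(\mu)|\le(|k|-\frac14)_+\le k^2$. In general $u\vartheta(\mu)\ge u\vartheta(f(u))-|uk|$ and $u\vartheta(f(u))\ge0$. If $|u|>2$, then $|f(u)|\ge6$, and convexity gives $u\vartheta(f(u))\ge\frac56uf(u)\ge\frac56F(u)$. Hence
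\[
\tfrac56S\le\av{u\vartheta(\mu)}+\tfrac54\av{k^2}+\av{|uk|1_{\{|u|>5/4\}}}.
\]
Also
\[
\av{u\vartheta(\mu)}\le\sqrt D\,\av{|Z|^2}^{1/2}+\av{(|k|+|f(u)|)|g|}.
\]
We have $u^2\lesssim F(u)$ for $|u|>\frac54$, and $|f|\lesssim F^{1/2}+F^{3/4}$. Young's inequality therefore gives, for every $\theta>0$,
\begin{equation}\label{S}
S\le\theta\cE(u)+C_\theta\cR.
\end{equation}

Step 2. Balance of potential and pressure. Let $P(u)=F(u)-uf(u)$ and $\mathsf d_hw=w(\cdot+h)-w$. We claim that
\begin{equation}\label{incr}
[\mathsf d_hf(u)]+[\mathsf d_hP(u)]\lesssim\cR+S,\qquad|h|\le\rho.
\end{equation}
The first term is bounded using $f(u)=\mu+k$. For the second, set
\[
\Pi=F(u)-\mu u+\tfrac12|\nabla u|^2=P(u)+uk+\tfrac12|\nabla u|^2.
\]
Since $[uk]+[|\nabla u|^2]\lesssim\cR+S$, it suffices to bound $[\mathsf d_h\Pi]$. By \eqref{state},
\[
\nabla\Pi=\dv(\nabla u\otimes\nabla u)+X,\qquad X=r\nabla u-u\nabla\mu.
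\]
It follows that
\[
\mathsf d_h\Pi=\sum_{i,j}\partial_i\partial_j\Delta^{-1}\Big(\mathsf d_h(\partial_iu\,\partial_ju)+h_i\int_0^1X_j(\cdot+sh)\,ds\Big).
\]
Apply \eqref{CZ}, using the $L^2$ bound for the part $u1_{\{|u|\le2\}}\nabla\mu$ of $X$ and the $L^1$ bound for everything else. This gives
\[
[\mathsf d_h\Pi]\lesssim\cI(u)+\rho^2D+\rho\sqrt D\big(\sqrt S+\sqrt{\cI(u)}\big),
\]
which proves \eqref{incr}.

Step 3. Coexisting phases. For $y,z\in[-2,2]$ one has
\begin{gather*}
f(y)-f(z)=(y-z)(y^2+yz+z^2-1),\\
P(y)-P(z)+\tfrac12(y+z)(f(y)-f(z))=-\tfrac14(y-z)^3(y+z).
\end{gather*}
Since $y^2-1=(y^2+yz+z^2-1)-z(y+z)$, we conclude that, if $|y-z|\ge\frac14$,
\begin{equation}\label{maxwell}
F(y)\lesssim\min\{|f(y)-f(z)|^2,1\}+\min\{|P(y)-P(z)|^2,1\}.
\end{equation}
Let a bar denote the average over $B_\rho(x)$, and put $b=|u|1_{\{|u|>2\}}$. Call $x$ exceptional if $|\bar u(x)|>\frac1{16}$ or $\bar b(x)>\frac1{18}$. We have $\av{\bar u^2}\lesssim\rho^{-2}\av{|Z|^2}+\av{g^2}$ and $\av{\bar b}\lesssim S$. So the exceptional points have volume fraction $O(\cR+S)$.

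Let $x$ be non-exceptional with $\frac12<|u(x)|\le2$, say $u(x)>0$. Let $\alpha$ be the fraction of $h\in B_\rho$ for which $|u(x+h)|\le2$ and $|u(x+h)-u(x)|\ge\frac14$. Every other $h$ has $|u(x+h)|>2$ or $u(x+h)\ge\frac14$. Hence
\[
\bar u(x)\ge\tfrac14\big(1-\alpha-\tfrac12\bar b(x)\big)-2\alpha-\bar b(x),
\]
which forces $\alpha\ge\frac1{18}$. Averaging \eqref{maxwell} over these $h$ and then over $x$, and using \eqref{incr}, we get
\[
\av{F(u)1_{\{|u|\le2\}}}\lesssim\cR+S.
\]
Here the set $\{|u|\le\frac12\}$ is accounted for by $\cI(u)$. Thus $\cE(u)\le C(\cR+S)$, and \eqref{S} with a small fixed $\theta$ finishes the proof.
\end{proof}

\section{Proof for the equation}

In this section $\ell$ is a large integer, and
\begin{equation}\label{par}
T=\ell^8,\qquad R=\ell^{70},\qquad\beta=T/R=\ell^{-62},\qquad\eta=\ell^{-120},\qquad L\ge4R.
\end{equation}
We measure the motion of a solution near $(s,x)$ by
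\[
\cN(s,x)=\int_s^{s+T}\Big(\|u(s')-u(s)\|^2_{L^\infty(B_R(x))}+\|\nabla\mu(s')\|^2_{L^2(B_R(x))}\Big)\,ds'.
\]

Fix smooth functions $V,\chi_1,\chi_2$ with values in $[0,1]$ and $k$-th derivatives of size $O(R^{-k})$, as follows. We take $V=0$ on $B_{R/4}$ and $V=1$ outside $B_{R/2}$. We take $\chi_1=1$ on $B_{R/8}$ with support in $B_{R/4}$, and $\chi_2=1$ on $B_{R/2}$ with support in $B_R$. For a coefficient $a\ge-1$ and vector fields $Y,Y'\in H^2$, define
\[
\cQ_a(Y,Y')=\int_\Omega\big(\Delta Y\cdot\Delta Y'+a\dv Y\dv Y'+V\,Y\cdot Y'\big),\qquad\cQ_a(Y)=\cQ_a(Y,Y).
\]
The inequality $\|\dv Y\|_2^2\le\|Y\|_2\|\Delta Y\|_2$ gives
\begin{gather}
\cQ_a(Y)\ge\int V|Y|^2-\tfrac14\|Y\|_2^2,\label{co1}\\
\cQ_a(Y)+3\|Y\|_2^2\ge\tfrac12\|\Delta Y\|_2^2+\|Y\|_2^2+\int(a+2)|\dv Y|^2.\label{co2}
\end{gather}
Given $u_*\in H^1$, we set $a_*=f'(u_*)$ on $B_R$ and $a_*=-1$ elsewhere, and we write $\cQ_*=\cQ_{a_*}$. If $|a_*|\le3\ell^2$, then for $i=1,2$
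\begin{equation}\label{comm}
\cQ_*(\chi_iY,Y')-\cQ_*(Y,\chi_iY')=O\big(\ell^2R^{-1}\|Y\|_{H^2}\|Y'\|_{H^2}\big).
\end{equation}

\begin{lem}\label{trial}
Suppose that $0$ is strongly unstable for $u_*$ and that $|a_*|\le3\ell^2$. Then there is a field $Y_0$, supported in $B_{R/4}$, with $\|Y_0\|_{H^2}\lesssim\ell^2$ and $\cQ_*(Y_0)\le-\frac12\ell^{-2}$.
\end{lem}

\begin{proof}
Take $w$ from the definition, with $\|w\|_2=1$. Since $Q_{u_*}(w)<0$ and $f'\ge-1$, we have $\|\nabla w\|_2\le1$. Let $Z_0=\nabla\Delta^{-1}w$. By duality and the Poincar\'e inequality on $B_{2\ell^2}$, $\|Z_0\|_2\lesssim\ell^2$. As $\Delta Z_0=\nabla w$, also $\|Z_0\|_{H^2}\lesssim\ell^2$. Since $\dv Z_0=w$, $\chi_1=1$ near the support of $w$, and $\chi_1V=0$, we have $\cQ_*(Z_0,\chi_1^2Z_0)=Q_{u_*}(w)$. By \eqref{comm}, $Y_0=\chi_1Z_0$ has the stated properties.
\end{proof}

\begin{lem}\label{kick}
If $\|h\|_{H^2}\lesssim1$, then $(K\cP h,h)\ge c\|\dv h\|_2^8$.
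\end{lem}

\begin{proof}
By Plancherel's theorem, $(K\cP h,h)\ge\|\dv h\|_{H^{-3}}^2$. Now use $\|\dv h\|_2\le\|\dv h\|_{H^{-3}}^{1/4}\|\dv h\|_{H^1}^{3/4}$.
\end{proof}

\begin{prop}[Escape from unstable states]\label{escape}
Assume \eqref{par}, with $\ell$ larger than an absolute constant, and let $|\log\delta|\le2\ell$. Let $u_*\in H^1$ be deterministic. Suppose that $x$ is strongly unstable for $u_*$ and that $\|u_*\|_{L^\infty(B_R(x))}\le\ell$. Then the solution of \eqref{CHC} with $u(0)=u_*$ satisfies
\[
\PP\big(\cN(0,x)>\eta\big)\ge\tfrac15.
\]
\end{prop}

\begin{proof}
We may take $x=0$.

Step 1. The unstable direction. Let $-\lambda$ be the minimum of $\cQ_*(Y)$ over $\|Y\|_2=1$, and let $\psi_0$ be a minimizer. By Lemma \ref{trial}, \eqref{co1} and \eqref{co2},
\[
c\ell^{-6}\le\lambda\le\tfrac14,\qquad\int V|\psi_0|^2\le\tfrac14,\qquad\|\psi_0\|_{H^2}\lesssim1.
\]
Put $\psi=\chi_2\psi_0$. Then $\frac34\le\|\psi\|_2^2\le1$, and \eqref{comm} gives
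\begin{equation}\label{quasi}
\cQ_*(Y,\psi)=-\lambda(Y,\psi)+O(\ell^2R^{-1}\|Y\|_{H^2}).
\end{equation}
Taking $Y=\psi$ shows that $\|\dv\psi\|_2^2\ge-\cQ_*(\psi)\ge c\ell^{-6}$. Define
\[
h(s)=1_{[0,1]}(s)\,e^{-sV}\psi.
\]
For $0\le s\le1$ we have $\|\dv h(s)\|_2\ge e^{-1}\|\dv\psi\|_2-C/R$. Lemma \ref{kick} then gives
\begin{equation}\label{src}
(K\cP h(s),h(s))\ge c\ell^{-24},\qquad0\le s\le1.
\end{equation}

Step 2. The coupling. Let $\tilde u$ be the solution with the same initial datum, driven by $W(s)+\int_0^sh$. Denote its chemical potential by $\tilde\mu$ and its value of $\cN(0,0)$ by $\tilde\cN$, and write $\cN=\cN(0,0)$. The shift has Cameron-Martin norm at most $1$, so its density has $L^2(\PP)$ norm at most $e^{1/2}$. With $q=\PP(\cN>\eta)$, this gives $\PP(\tilde\cN>\eta)\le\sqrt{eq}$. We show below that, almost surely, $\cN$ and $\tilde\cN$ are not both at most $\eta$. Then $q+\sqrt{eq}\ge1$, which implies $q\ge\frac15$.

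So assume that $\cN,\tilde\cN\le\eta$. The rest of the argument is pathwise. Put
\[
\omega(s)=\|u(s)-u_*\|_{L^\infty(B_R)}+\|\tilde u(s)-u_*\|_{L^\infty(B_R)},\qquad\int_0^T\omega^2\,ds\le4\eta,
\]
and let $a=u^2+u\tilde u+\tilde u^2-1$, so that $f(\tilde u)-f(u)=a(\tilde u-u)$. Since $u^2+\tilde u^2\le2(a+1)$,
\begin{equation}\label{a1}
|a-a_*|\lesssim\ell\omega\sqrt{a+2},\qquad a+2\lesssim\ell^2+\omega^2\qquad\text{on }B_R.
\end{equation}
Where $a\le a_*$ we have $\sqrt{a+2}\lesssim\ell$, and outside $B_R$ we have $a_*=-1\le a$. Hence
\begin{equation}\label{a2}
a\ge a_*-C\ell^2\omega\qquad\text{on }\Omega.
\end{equation}
Define the normalized difference of the fluxes,
\begin{equation}\label{Z}
Z(s)=\int_0^s\big(\delta^{-1}\nabla(\tilde\mu-\mu)+K\cP h\big)\,ds'.
\end{equation}
It is a gradient field and $\delta\dv Z=\tilde u-u$. Consequently
\[
\partial_sZ=-\Delta^2Z+\nabla(a\dv Z)+K\cP h,\qquad Z(0)=0.
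\]

Step 3. An upper bound. Let $Y=e^{-sV}Z$, and for any field $Y'\in H^2$ put
\[
N(Y')^2=\|Y'\|_{H^2}^2+\int_\Omega(a+2)|\dv Y'|^2+(\ell^2+\omega^2)\|Y'\|_2^2.
\]
Test the equation for $Z$ with $e^{-sV}Y'$. The time derivative of the weight produces the term $VY\cdot Y'$ in $\cQ_a$. Its space derivatives produce factors $s\nabla V$ and $s\Delta V$, which are $O(\beta)$ and supported in $B_R$. By \eqref{a1} and the Cauchy-Schwarz inequality with weight $a+2$,
\begin{equation}\label{Yeq}
(\partial_sY,Y')=-\cQ_a(Y,Y')+(K\cP h,e^{-sV}Y')+O\big(\beta N(Y)N(Y')\big).
\end{equation}
From \eqref{a2} and \eqref{co2} respectively, we have
\begin{align*}
\cQ_a(Y)&\ge-\lambda\|Y\|_2^2-\beta N(Y)^2-C\beta^{-1}\ell^4\omega^2\|Y\|_2^2,\\
\cQ_a(Y)&\ge cN(Y)^2-C(\ell^2+\omega^2)\|Y\|_2^2.
\end{align*}
Combine these with weights $1-C_1\beta$ and $C_1\beta$, where $C_1$ is a large absolute constant. Then \eqref{Yeq} with $Y'=Y$ gives
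\[
\frac12\frac d{ds}\|Y\|_2^2+\beta N(Y)^2\le\big(\lambda+C\beta\ell^2+C\beta^{-1}\ell^4\omega^2\big)\|Y\|_2^2+1_{[0,1]}(s)\|Y\|_2.
\]
Both $\beta\ell^2T$ and $\beta^{-1}\ell^4\eta$ equal $\ell^{-52}$ or less. Gronwall's inequality yields $\|Y(s)\|_2\lesssim e^{\lambda s}$ on $[0,T]$, and then
\begin{equation}\label{up}
\int_0^Te^{-2\lambda s}N(Y)^2\,ds\lesssim\beta^{-1}.
\end{equation}

Step 4. A lower bound at the same rate. Take $Y'=\psi$ in \eqref{Yeq}. Since $\psi$ is supported in $B_R$, \eqref{a1} gives $N(\psi)\lesssim\ell+\omega$ and $\cQ_a(Y,\psi)-\cQ_*(Y,\psi)=O(\ell\omega N(Y))$. Together with \eqref{quasi},
\[
\frac d{ds}(Y,\psi)=\lambda(Y,\psi)+(K\cP h,h)+O\big(\ell(\beta+\omega)N(Y)\big).
\]
Integrating, and using \eqref{src} and \eqref{up}, we find
\[
e^{-\lambda T}(Y(T),\psi)\ge c\ell^{-24}-C\ell\big(\beta\sqrt T+\sqrt\eta\big)\beta^{-1/2}\ge c\ell^{-24}-C\ell^{-26}.
\]
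As $\lambda T\ge c\ell^2$, this gives $(Y(T),\psi)\ge c\ell^{-24}e^{c\ell^2}$. On the other hand, \eqref{Z} and $\cN,\tilde\cN\le\eta$ give
\[
(Y(T),\psi)\le\|Z(T)\|_{L^2(B_R)}\le2\delta^{-1}\sqrt{T\eta}+1\le2e^{2\ell}.
\]
For large $\ell$ these two bounds contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Step 1. Most balls are nearly stationary. Suppose first that
\[
|\log\delta|^{3000}\le t\le\min\{L,\delta^{-1}\},
\]
and put $\ell=\lfloor t^{1/3000}\rfloor$. Write $\overline X=t^{-1}\int_0^t\E X(s)\,ds$. By Lemmas \ref{energy} and \ref{H2},
\begin{equation}\label{apr}
\overline D\lesssim t^{-1},\qquad\overline{\av{u^2+|\nabla u|^2+|\nabla^2u|^2}}\lesssim1,
\end{equation}
and the same holds after a time shift of at most $t$. In particular the bounds to be proved are trivial for bounded $t$. So we may assume that $\ell$ is large. Then $4R\le L$ and $|\log\delta|\le2\ell$.

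For $0\le\sigma\le T$, the increment $y=u(s+\sigma)-u(s)$ equals $\dv J$, where
\[
J=\int_s^{s+\sigma}\nabla\mu\,ds'+\delta K\big(W(s+\sigma)-W(s)\big).
\]
We have $\overline{\av{|J|^2}}\lesssim T^2/t+\delta^2T\lesssim T^2/t$. Since $\av{y^2}=-\av{J\cdot\nabla y}$, it follows that $\overline{\av{y^2}}\lesssim Tt^{-1/2}$. We now use Agmon's inequality
\[
\|y\|_{L^\infty(B_R)}^2\lesssim\|y\|_{L^2(B_R)}^{1/2}\|y\|_{H^2(B_R)}^{3/2},
\]
whose constant is uniform for $R\ge1$. Averaging over the center of the ball and applying H\"older's inequality,
\begin{equation}\label{quiet}
\overline{\av{\cN(s,\cdot)}}\lesssim TR^3\big(T^{1/4}t^{-1/8}+t^{-1}\big)\lesssim\ell^{220-375}=\eta\,\ell^{-35}.
\end{equation}

Step 2. Most balls are almost stable. By Proposition \ref{escape} and the Markov property,
\[
\PP\big(x\text{ is strongly unstable for }u(s)\big)\le5\eta^{-1}\E\cN(s,x)+\ell^{-1}\E\|u(s)\|_{L^\infty(B_R(x))}.
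\]
Average over $x$ and $s$. By \eqref{quiet}, Lemma \ref{sup} and \eqref{apr}, we get $\overline{\pi_*(u)}\lesssim\ell^{-1}$. Lemma \ref{pair} then gives $\overline{\pi(u)}\lesssim\ell^{-1}$. Proposition \ref{interface} now yields
\begin{equation}\label{Iav}
\frac1t\int_0^t\E\cI(u(s))\,ds\lesssim\frac1{\log\ell}+\frac{\ell^4}t+\ell^{-1/2}\lesssim\frac1{\log t}.
\end{equation}
This proves \eqref{main1}.

Step 3. The total energy. Assume \eqref{window} with $A=6000$. Then \eqref{Iav} holds at every time in $[\sqrt t,t]$. Summing over $O(\log t)$ dyadic intervals,
\[
\int_{\sqrt t}^t\E\cI(u(s))\,\frac{ds}s\lesssim1.
\]
We have $u_0-g=\dv Z_0$, where $Z_0$ is the average over $|h|\le t^{1/8}$ of $-h\int_0^1u_0(\cdot+\theta h)\,d\theta$. Thus $\E\av{|Z_0|^2}\lesssim t^{1/4}$, and
\[
u(s)=\dv Z(s)+g,\qquad Z(s)=Z_0+\int_0^s\nabla\mu\,ds'+\delta KW(s).
\]
By Hardy's inequality,
\[
\int_0^t\Big(\int_0^s\sqrt D\,ds'\Big)^2\frac{ds}{s^2}\le4\int_0^tD\,ds.
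\]
Therefore
\[
\int_{\sqrt t}^t\E\av{|Z(s)|^2}\,\frac{ds}{s^2}\lesssim t^{-1/4}+1+\delta^2\log t\lesssim1.
\]
Apply Proposition \ref{bulk} at time $s$ with $\rho=\sqrt s$, and integrate against $ds/s$. We obtain
\[
\int_{\sqrt t}^t\E\cE(u(s))\,\frac{ds}s\lesssim1+(\log t)\,\E\av{g^2+g^4}.
\]
By \eqref{en}, $\E\cE(u(t))\le\E\cE(u(s))+C/t$ for all $s\le t$. This proves \eqref{main2}.
\end{proof}

\section{Proof for the IMEX scheme}

Now $F$ is given by \eqref{trunc}, so that $-1\le f'\le11$ and $f'$ has Lipschitz constant $12$. For $n\ge1$ put
\[
\mu^n=-\Delta u^n+f(u^{n-1}),\qquad r^n=f(u^n)-f(u^{n-1}).
\]
Then $(u^n,\mu^n,r^n)$ is a state, whose value of $D$ we call $D_n$. The scheme reads
\begin{equation}\label{flux}
u^{n+1}-u^n=\dv(\tau\nabla\mu^{n+1}+\Xi^n),\qquad\Xi^n=\delta K\big(W((n+1)\tau)-W(n\tau)\big).
\end{equation}

\begin{lem}[Discrete energy estimate]\label{denergy}
If $\tau\le\frac1{144}$, then $\E\cE(u^{n+1})+c\,\E D_{n+1}\le\E\cE(u^n)+C\delta^2$.
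\end{lem}

\begin{proof}
Let $w=u^{n+1}-u^n$ and $\mu=\mu^{n+1}$. By Taylor's formula,
\[
\cE(u^{n+1})-\cE(u^n)\le\av{\mu w}-\tfrac12\av{|\nabla w|^2}+\tfrac{11}2\av{w^2}.
\]
By \eqref{flux} and Young's inequality,
\begin{align*}
\av{\mu w}&\le-\tfrac34\tau\av{|\nabla\mu|^2}+\tau^{-1}\av{|\Xi^n|^2},\\
6\av{w^2}&\le\tfrac12\av{|\nabla w|^2}+36\tau^2\av{|\nabla\mu|^2}+36\av{|\Xi^n|^2}.
\end{align*}
Since $36\tau^2\le\tau/4$, we conclude that
\[
\cE(u^{n+1})-\cE(u^n)+\tfrac\tau2\av{|\nabla\mu|^2}+\tfrac12\av{w^2}\lesssim\av{|\Xi^n|^2}.
\]
Finally $|r^{n+1}|\le11|w|$ and $\E\av{|\Xi^n|^2}\lesssim\delta^2$.
\end{proof}

We keep the parameters \eqref{par}, with $T$ now counting steps, and put
\[
\cN(n,x)=\sum_{j=n+1}^{n+T}\Big(\|u^j-u^n\|^2_{L^\infty(B_R(x))}+\|\nabla\mu^j\|^2_{L^2(B_R(x))}\Big).
\]

\begin{prop}\label{descape}
Let $\ell$ be large, depending on $\tau$, and let $|\log\delta|\le2\ell$. If $u^0=u_*$ is deterministic and $x$ is strongly unstable for $u_*$, then $\PP(\cN(0,x)>\eta)\ge\frac15$.
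\end{prop}

\begin{proof}
Take $x=0$ and define
\[
b(Y,Y')=\int\big(Y\cdot Y'+\tau\Delta Y\cdot\Delta Y'\big),\qquad m_a(Y,Y')=\int e^{-V}\big(Y\cdot Y'-\tau a\dv Y\dv Y'\big).
\]
Write $\|Y\|_b^2=b(Y,Y)$ and $m_*=m_{a_*}$. We have $\tau\|\dv Y\|_2^2\le\frac1{24}\|Y\|_b^2$. So for $-1\le a\le11$,
\begin{equation}\label{mb}
-\tfrac12\|Y\|_b^2\le m_a(Y,Y)\le\tfrac{25}{24}\|Y\|_b^2.
\end{equation}

Step 1. The unstable direction. The form $m_*$ is compact relative to $b$. Let $\kappa$ be its largest eigenvalue and $\psi_0$ an eigenvector with $\|\psi_0\|_b=1$. The field $Y_0$ of Lemma \ref{trial} is supported where $V=0$, so
\[
m_*(Y_0,Y_0)-b(Y_0,Y_0)=-\tau\cQ_*(Y_0).
\]
Hence $\kappa\ge1+c\ell^{-6}$. The complement of $B_{R/2}$ contributes at most $\frac{25}{24}e^{-1}<\frac12$ to $m_*(\psi_0,\psi_0)=\kappa$. So $\psi=\chi_2\psi_0$ satisfies $\|\psi\|_b\ge c$. Commuting $\chi_2$ through both forms gives
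\begin{equation}\label{dquasi}
m_*(Y,\psi)=\kappa\,b(Y,\psi)+O(R^{-1}\|Y\|_b).
\end{equation}
In particular $\tau\|\dv\psi\|_2^2\ge m_*(\psi,\psi)-b(\psi,\psi)\ge c\ell^{-6}$. By Lemma \ref{kick}, $(K\cP\psi,\psi)\ge c\ell^{-24}$.

Step 2. The coupling. Let $\tilde u^n$ be obtained by shifting the first increment of $W$ by $\sqrt\tau\,\psi$. The Cameron-Martin norm of this shift is at most $1$. As before, it suffices to derive a contradiction from $\cN,\tilde\cN\le\eta$. Put
\[
\omega_n=\|u^n-u_*\|_{L^\infty(B_R)}+\|\tilde u^n-u_*\|_{L^\infty(B_R)},\qquad\sum_{n=1}^T\omega_n\le2\sqrt{T\eta}=2\ell^{-56}.
\]
Let $a^n=\int_0^1f'(u^n+\theta(\tilde u^n-u^n))\,d\theta$. Then $|a^n-a_*|\le12\omega_n$ on $B_R$, and $a^n\ge a_*$ elsewhere. The gradient fields
\[
Z^n=\delta^{-1}\tau\sum_{j=1}^n\nabla(\tilde\mu^j-\mu^j)+\sqrt\tau\,K\cP\psi
\]
satisfy $\delta\dv Z^n=\tilde u^n-u^n$, and
\[
(1+\tau\Delta^2)Z^1=\sqrt\tau\,K\cP\psi,\qquad(1+\tau\Delta^2)Z^{n+1}=Z^n+\tau\nabla(a^n\dv Z^n).
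\]
Set $Y^n=e^{-(n-1)V}Z^n$ and test the last equation with $e^{-nV}Y'$. For $1\le n<T$ we get
\begin{equation}\label{drec}
b(Y^{n+1},Y')=m_{a^n}(Y^n,Y')+O\big(\beta(\|Y^n\|_b+\|Y^{n+1}\|_b)\|Y'\|_b\big).
\end{equation}

Step 3. Growth. We have $m_{a^n}(Y,Y)\le(\kappa+C\omega_n)\|Y\|_b^2$. By \eqref{mb}, the symmetric form $m_{a^n}$ therefore has norm at most $\kappa+C\omega_n$ relative to $b$. Since $\beta T=\ell^{-54}$, \eqref{drec} with $Y'=Y^{n+1}$ gives $\|Y^n\|_b\lesssim\kappa^n$ for $n\le T$. Next take $Y'=\psi$ and use \eqref{dquasi}:
\[
b(Y^{n+1},\psi)=\kappa\,b(Y^n,\psi)+O\big((\beta+\omega_n)\kappa^n\big),\qquad b(Y^1,\psi)=\sqrt\tau\,(K\cP\psi,\psi).
\]
Summing, and using \eqref{dquasi} once more,
\[
m_*(Y^T,\psi)\ge\kappa^T\big(c\ell^{-24}-C\ell^{-54}\big)\ge c\ell^{-24}e^{c\ell^2}.
\]
However, $\cN,\tilde\cN\le\eta$ gives
\[
m_*(Y^T,\psi)\lesssim\|Z^T\|_{L^2(B_R)}+\|\dv Z^T\|_{L^2(B_R)}\lesssim R^{3/2}e^{2\ell}.
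\]
This is a contradiction for large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Extend $u^n,\mu^n,r^n$ as constants on $((n-1)\tau,n\tau]$. Lemma \ref{denergy} gives \eqref{en}, and hence \eqref{apr}. Summing \eqref{flux} gives the representations $y=\dv J$ and $u=\dv Z+g$ used in Section 4, with all times rounded up to the grid. The derivation of \eqref{quiet} and the application of Hardy's inequality use only these facts. Proposition \ref{descape} replaces Proposition \ref{escape}. It needs no bound on $\|u_*\|_\infty$, so Lemma \ref{sup} is not required. Lemma \ref{pair} and Propositions \ref{interface} and \ref{bulk} were proved for arbitrary states and for both potentials. The three steps of the proof of Theorem \ref{thm1} therefore apply.
\end{proof}

\section{Proof of optimality}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\sigma=1/t$, and let $u_0=u_0(x_1)$ be the odd periodic solution of $u_0''=f(u_0)$ with amplitude $\sqrt{1-\sigma}$. It satisfies
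\[
(u_0')^2=\tfrac12\big((1-u_0^2)^2-\sigma^2\big).
\]
Its period is $O(\log t)$, and we choose $L\in[t,2t]$ to be a multiple of the period. Then $\cE(u_0)\le\frac12$ and $\|g\|_\infty\lesssim t^{-1/8}\log t$. Since $|u_0'|\le1$, we have $|u_0|\le\frac14$ on a volume fraction at least $c/\log t$.

The function $\phi=1-u_0^2\ge\sigma$ satisfies
\[
-\phi''+f'(u_0)\phi=-\sigma^2\ge-\sigma\phi.
\]
Testing with $z^2/\phi$ gives $Q_{u_0}(z)\ge-\sigma\|z\|_2^2$ for all $z\in H^1$. Combined with $Q_{u_0}(z)\ge\|\nabla z\|_2^2-\|z\|_2^2$, this yields
\[
Q_{u_0}(z)\ge\sigma\|\nabla z\|_2^2-2\sigma\|z\|_2^2.
\]
Now let $z=u-u_0$, which has mean zero, and write $\|z\|_{-1}=\||\nabla|^{-1}z\|_2$. Let $\theta$ be the first time at which $\|z\|_2=c_0\sigma$, where $c_0$ is a small absolute constant. Before time $\theta$,
\[
\Big|\int3u_0z^3\Big|\le C\|z\|_2\|z\|_{H^1}^2\le\tfrac\sigma2\|z\|_{H^1}^2.
\]
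Using $\|z\|_2^2\le\|z\|_{-1}\|\nabla z\|_2$, we get
\[
(\mu,z)=Q_{u_0}(z)+\int(3u_0z^3+z^4)\ge-C\sigma\|z\|_{-1}^2.
\]
By It\^o's formula, $\|z\|_{-1}^2$ has drift $-2(\mu,z)+O(\delta^2L^d)$. Since $\sigma t=1$, Gronwall's inequality gives
\[
\E\|z(t\wedge\theta)\|_{-1}^2\lesssim\delta^2tL^d.
\]
By Lemma \ref{energy}, $\E\|\nabla z(t\wedge\theta)\|_2^2\lesssim L^d$. Hence
\[
c_0^2\sigma^2\,\PP(\theta\le t)\le\E\|z(t\wedge\theta)\|_2^2\lesssim\delta t^{1/2}L^d\lesssim t^{-6},
\]
so $\PP(\theta\le t)\lesssim t^{-4}$. On the event $\{\theta>t\}$, the set $\{|z(s)|>\frac14\}$ has measure $O(t^{-2})$ for every $s\le t$. On this event, therefore, $|u(s)|\le\frac12$ on a volume fraction at least $c/\log t$. Since $F\ge\frac18$ on $[-\frac12,\frac12]$, the theorem follows.
\end{proof}

\section{Concluding remarks}

We have passed from monotonicity of the energy to decay of the energy, uniformly in the interface width, for the CH equation with small noise and for its standard IMEX discretization in time. The logarithmic rate comes from Proposition \ref{interface}, a deterministic inequality which is saturated by flat layers. The noise is used only to make unstable states leave their position in a polylogarithmic time.

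Several questions remain open. Our argument does not cover the equation without noise and with random initial data, because it needs fresh randomness at late times. It does not cover space-time white noise. For the scheme we have assumed the truncation \eqref{trunc} and have not discretized in space. Finally, Theorem \ref{thm2} concerns layered data. For the quench $u_0=0$ in dimensions two and three one expects the faster rate $t^{-1/3}$, and a proof would have to show that the solution does not become trapped in nearly flat layers.

\frenchspacing
\end{document}
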